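\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathscr A}
\newcommand{\calL}{\mathscr L}
\newcommand{\Rr}{\mathcal R}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[A characterization of maximal regularity]{A characterization of maximal regularity for evolution equations with measurable dependence on time}
\author{Claude}
\date{Autonomous unpublished manuscript}

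\begin{abstract}
In this paper we characterize maximal $L^p$-regularity for $u'+A(t)u=f$ without any continuity of $A$. The values of $A$ lie in a compact convex set of sectorial operators which have a common domain and act on a small scale of spaces around it. All measurable $A$ of this kind have maximal $L^p$-regularity for all $p\in(1,\infty)$ if and only if each operator in the set has maximal regularity and the products of their semigroups satisfy the usual smoothing estimates. A corresponding characterization holds for a single $A$ in terms of its evolution family. No $H^\infty$-calculus or commutativity is assumed, and the conditions on the evolution family involve only operator norms.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we consider the problem
\begin{equation}\label{eq:CP}
u'(t)+A(t)u(t)=f(t),\quad t\in(0,1),\qquad u(0)=0,
\end{equation}
on a Banach space $X_0$. The operators $A(t)$ have a common domain $X_1$, and $t\mapsto A(t)$ is only measurable. We ask when each $f\in L^p(0,1;X_0)$ gives a unique solution in $W^{1,p}(0,1;X_0)\cap L^p(0,1;X_1)$.

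Theorems \ref{thm:main} and \ref{thm:set} below give necessary and sufficient conditions for this to hold for all $p\in(1,\infty)$. They split the question into two independent parts. The first is autonomous: the averages of $A$ should have maximal regularity. The second is that the evolution family should satisfy
\begin{equation}\label{eq:introS}
\|S(t,s)\|_{\calL(X_{\alpha,\infty},X_{\beta,\infty})}\le C_{\alpha,\beta}(t-s)^{\alpha-\beta},\qquad 0<\alpha\le\beta<1,
\end{equation}
in the real interpolation spaces between $X_0$ and $X_1$. Thus $\Rr$-boundedness enters only through time-independent operators. There are two structural assumptions. The range of $A$ is relatively compact in $\calL(X_1,X_0)$, and the operators remain bounded if the smoothness of $X_1$ and $X_0$ is shifted by a small amount. Example \ref{ex:H2} shows that the second one cannot be omitted.

For constant $A$ on a UMD space, Weis \cite{Weis} proved that maximal regularity is equivalent to $\Rr$-sectoriality of angle less than $\pi/2$. For continuous $A$ the question reduces to the individual operators $A(t)$ by a theorem of Pr\"uss and Schnaubelt \cite{PS} (see also \cite{Am04,ACFP}). For measurable $A$ this reduction fails, even for coercive forms \cite{BMV}. Gallarati and Veraar pointed out in \cite{GV2} that a characterization was missing in this case.

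The closest earlier result is their sufficient condition \cite[Theorem 4.9]{GV}. It requires an operator $A_0$ with a bounded $H^\infty$-calculus, an evolution family for $A-A_0$ which commutes with $e^{-rA_0}$, and the $\Rr$-boundedness of a family of integral operators on $L^p(\R;X_0)$. Criteria for the last condition are known in $L^q$-spaces and UMD function spaces \cite{GLV,Lor}, and the result was applied to systems in \cite{GV2}. None of these three hypotheses appears here. On the other hand, \cite{GV} does not assume compactness, so that theorem is not a special case of ours. For differential operators there is also the PDE theory of Krylov, Dong and Kim (see \cite{Kry,DK11,DK18}).

Our proof rests on the fact that a measurable function with compact range is close to a constant, in the weak sense, at all times and scales outside a Carleson set. We use this twice. First, it allows us to freeze measurable coefficients at the price of an error in a Besov norm (Theorem \ref{thm:freeze}). Secondly, it improves \eqref{eq:introS} to estimates which reach $X_0$ and go beyond $X_1$ (Proposition \ref{prop:end}), and these control the error. The stopping times are of the kind used in corona decompositions (see \cite{AHMTT}), the use of mean oscillations follows \cite{Kry}, and the iteration over scales is modelled on the one from homogenization \cite{AL}.

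Section \ref{sec:main} contains the assumptions and the main results. The freezing estimate is proved in Section \ref{sec:freeze}, and the evolution family is studied in Section \ref{sec:evol}. In Section \ref{sec:proofs} we prove Theorems \ref{thm:main} and \ref{thm:set}, apply them to commuting operators and to systems with values in an arbitrary UMD space, and discuss the assumptions.

\section{Assumptions and main results}\label{sec:main}

\subsection{Weights and maximal regularity}
Let $X_1\hookrightarrow X_0$ be densely embedded complex Banach spaces. We write $\|\cdot\|$ for the norms of $X_0$ and of $\calL(X_1,X_0)$. Put $X_{\theta,p}=(X_0,X_1)_{\theta,p}$ and $X_{0+}=\bigcup_{0<\theta<1}X_{\theta,\infty}$. The average of a function $g$ over an interval $I$ is denoted by $g_I$, and $M$ is the uncentred Hardy--Littlewood maximal operator.

For the Muckenhoupt classes $A_p=A_p(\R)$ see \cite{Gra}. Each $v\in A_p$ satisfies a reverse H\"older inequality and belongs to $A_{p/q}$ for some $q\in(1,p)$. For an interval $I$ let
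\[\MR^p(I,v)=W^{1,p}(I,v;X_0)\cap L^p(I,v;X_1).\]
The weight is dropped from the notation if $v=1$. For bounded $I$ and $q$ as above, $\MR^p(I,v)\subseteq\MR^q(I)$.

\begin{definition}
A bounded measurable $A:(0,1)\to\calL(X_1,X_0)$ has \emph{maximal $L^p_v$-regularity} if for each $I=(a,b)\subseteq(0,1)$ and $f\in L^p(I,v;X_0)$ there is a unique $u\in\MR^p(I,v)$ with $u'+Au=f$ and $u(a)=0$.
\end{definition}
Extending $f$ by zero and using the closed graph theorem, one then finds a constant independent of $I$ such that
\begin{equation}\label{eq:MR}
\|u\|_{\MR^p(I,v)}\le C\|u'+Au\|_{L^p(I,v;X_0)},\qquad u\in\MR^p(I,v),\ u(a)=0.
\end{equation}
If $A=B$ is constant and $-B$ generates an analytic semigroup, then maximal $L^p$-regularity does not depend on $p\in(1,\infty)$ (see \cite[Chapter 17]{HNVW}). In this case we say that $B$ has \emph{maximal regularity}.

\subsection{The operators}
The values of $A$ are taken from a set $\A$ with two properties. The first one is:
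\begin{enumerate}
\item[\textbf{(H1)}] $\A\subseteq\calL(X_1,X_0)$ is compact and convex. For $B\in\A$ and $\operatorname{Re}\lambda\ge0$ the operator $\lambda+B:X_1\to X_0$ is invertible, and the inverses are uniformly bounded in $\calL(X_0,X_1)$.
\end{enumerate}
Then the operators $-B$ generate exponentially stable analytic semigroups, with uniform bounds. Conversely, every compact convex set of negative generators of analytic semigroups with domain $X_1$ satisfies (H1) after a constant is added to its elements (see \cite[Section I.1.3]{Am95}). Such a shift does not affect maximal regularity.

Fix $A_0\in\A$. For $\tau>0$, $\theta\in(-\frac12,\frac32)$ and $x\in X_0$ put
\[Q_\tau=(\tau A_0)^2e^{-\tau A_0},\qquad [x]_\theta=\sup_{\tau>0}\tau^{-\theta}\|Q_\tau x\|\in[0,\infty].\]
These are the Besov norms associated with $A_0$. For $\theta\in(0,1)$, $[\,\cdot\,]_\theta$ is an equivalent norm on $X_{\theta,\infty}$ (see \cite[Section 1.14.5]{Tri}). The second property is:
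\begin{enumerate}
\item[\textbf{(H2)}] There are $\varepsilon\in(0,\frac12)$ and $K>0$ such that
\[[Bx]_\theta\le K[x]_{1+\theta},\qquad B\in\A,\ x\in X_1,\ |\theta|\le\varepsilon.\]
\end{enumerate}
This holds if the operators commute with the resolvent of $A_0$. It also holds if they are uniformly bounded from $D(A_0^{1\pm\varepsilon_0})$ to $D(A_0^{\pm\varepsilon_0})$ for some small $\varepsilon_0>0$ (see Remark \ref{rem:H2}).

\subsection{The characterization}
The following notion is a variant of \cite[Definition 3.1]{GV2}. It includes the smoothing estimates, but it does not ask for boundedness on $X_0$ or on $X_1$.

\begin{definition}\label{def:evol}
Let $A:(0,1)\to\A$ be measurable. A family $(S(t,s))_{0\le s\le t\le1}$ of linear maps on $X_{0+}$ is a \emph{parabolic evolution family} for $A$ if:
\begin{enumerate}
\item[(E1)] $S(s,s)=1$ and $S(t,r)S(r,s)=S(t,s)$ for $s\le r\le t$, and $(t,s)\mapsto S(t,s)x$ is continuous in $X_0$ for each $x\in X_{0+}$.
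\item[(E2)] For $0<\alpha\le\beta<1$ there is a constant $C_{\alpha,\beta}$ such that
\[[S(t,s)x]_\beta\le C_{\alpha,\beta}(t-s)^{\alpha-\beta}[x]_\alpha,\qquad s<t.\]
\item[(E3)] For $y\in D(A_0^2)$ and $s\le t$ one has $S(\cdot,s)y\in L^1(s,1;X_1)$ and
\[y-S(t,s)y=\int_s^tA(r)S(r,s)y\,dr=\int_s^tS(t,r)A(r)y\,dr.\]
\end{enumerate}
\end{definition}
We call the two formulas in (E3) the forward and the backward identity. Note that $A(r)y\in X_{0+}$ by (H2).

Our first main result concerns a single function $A$.

\begin{theorem}[One measurable function]\label{thm:main}
Assume (H1) and (H2), and suppose that every $B\in\A$ has maximal regularity. For a measurable $A:(0,1)\to\A$ the following are equivalent:
\begin{enumerate}
\item $A$ has maximal $L^p$-regularity for all $p\in(1,\infty)$.
\item $A$ has maximal $L^p_v$-regularity for all $p\in(1,\infty)$ and $v\in A_p$.
\item $A$ has a parabolic evolution family.
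\end{enumerate}
The constant in \eqref{eq:MR} depends only on $\A$, $A_0$, $p$, an upper bound for $[v]_{A_p}$, and the constants in (E2).
\end{theorem}

In applications one usually knows nothing about $A$ except where its values lie. Then the hypothesis on the operators $B$ becomes part of the characterization.

\begin{theorem}[All measurable functions]\label{thm:set}
Assume (H1) and (H2). The following are equivalent:
\begin{enumerate}
\item Every measurable $A:(0,1)\to\A$ has maximal $L^p$-regularity for all $p\in(1,\infty)$.
\item For all $p\in(1,\infty)$ and $v\in A_p$, every measurable $A:(0,1)\to\A$ has maximal $L^p_v$-regularity, with a constant independent of $A$.
\item Every $B\in\A$ has maximal regularity, and for $0<\alpha\le\beta<1$ there is a constant $C_{\alpha,\beta}$ such that
\begin{equation}\label{eq:prod}
\|e^{-t_nB_n}\cdots e^{-t_1B_1}\|_{\calL(X_{\alpha,\infty},X_{\beta,\infty})}\le C_{\alpha,\beta}(t_1+\dots+t_n)^{\alpha-\beta}
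\end{equation}
for all $n\ge1$, $B_j\in\A$ and $t_j>0$ with $t_1+\dots+t_n\le1$.
\end{enumerate}
If $X_0$ is a UMD space, the first part of (3) is equivalent to the $\Rr$-boundedness of $\{\lambda(\lambda+B)^{-1}:\operatorname{Re}\lambda\ge0\}$ for each fixed $B\in\A$.
\end{theorem}
The last assertion is Weis' theorem, which we use and do not reprove. If $\A$ is a single point, (H2) and \eqref{eq:prod} hold automatically and only his condition remains.

Both theorems rely on the next estimate. It holds for fixed $p$ and $v$ and makes no assumption on the evolution family.

\begin{theorem}[Freezing of measurable coefficients]\label{thm:freeze}
Assume (H1) and (H2), and suppose that every $B\in\A$ has maximal regularity. Let $p\in(1,\infty)$ and $v\in A_p$. There is a constant $C$ such that for all measurable $A:(0,1)\to\A$ and all $u\in\MR^p((0,1),v)$,
\[\|u\|_{L^p((0,1),v;X_1)}\le C\|u'+Au\|_{L^p((0,1),v;X_0)}+C\big\|[u]_1\big\|_{L^p((0,1),v)}.\]
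\end{theorem}

From now on (H1) and (H2) are in force unless stated otherwise.

\section{Freezing of measurable coefficients}\label{sec:freeze}

\subsection{On the Besov norms}
Let $P_\tau=(1+\tau A_0)e^{-\tau A_0}$. Since $\tau\partial_\tau P_\tau=-Q_\tau$, we have
\begin{equation}\label{eq:PQ}
(1-P_\tau)x=\int_0^\tau Q_\rho x\,\frac{d\rho}\rho,\qquad P_\tau x=\int_\tau^\infty Q_\rho x\,\frac{d\rho}\rho.
\end{equation}

\begin{lemma}\label{lem:besov}
Let $\theta,\gamma\in(-\frac12,\frac32)$, $\mu\ge0$, $\tau>0$ and $x\in X_0$.
\begin{enumerate}
\item $\|A_0^\mu Q_\tau x\|\le C\tau^{\theta-\mu}[x]_\theta$. The same bound holds for $\|A_0^\mu(1-P_\tau)x\|$ if $\mu<\theta$, and for $\|A_0^\mu P_\tau x\|$ if $\mu>\theta$.
\item $[(1-P_\tau)x]_\gamma\le C\tau^{\theta-\gamma}[x]_\theta$ if $\gamma\le\theta$, and $[P_\tau x]_\gamma\le C\tau^{\theta-\gamma}[x]_\theta$ if $\gamma\ge\theta$.
\item $[x]_\gamma\le C[x]_\theta\le C'\|A_0^\theta x\|$ if $\gamma\le\theta$, and $\|A_0^\mu x\|\le C[x]_\theta$ if $\mu<\theta$.
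\item $[A_0x]_\theta\eqsim[x]_{1+\theta}$ if $|\theta|<\frac12$ and $x\in X_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Use $A_0^\mu Q_\tau=4A_0^\mu e^{-\tau A_0/2}Q_{\tau/2}$ and then \eqref{eq:PQ}.

(2): We have $\|Q_\rho(1-P_\tau)x\|+\|Q_\rho P_\tau x\|\le C\rho^\theta[x]_\theta$. This suffices for the first estimate if $\rho\le\tau$ and for the second if $\rho\ge\tau$. In the remaining ranges apply (1) to
\[\|Q_\rho(1-P_\tau)x\|\le C\tau^2\|A_0^2Q_\rho x\|,\qquad \|Q_\rho P_\tau x\|\le C\rho^2\|A_0^2P_\tau x\|.\]

(3): The first inequality follows from $Q_\tau=\tau^2e^{-(\tau-1)A_0}Q_1$ for $\tau\ge1$ and exponential stability. The second follows from the uniform boundedness of $(\tau A_0)^{2-\theta}e^{-\tau A_0}$. For the third write $x=(1-P_1)x+P_1x$ and use (1) with the exponents $\theta$ and $-\frac14$.

(4): One direction is contained in (1). The other follows from the identity $Q_\tau x=\int_\tau^\infty(\tau/\rho)^2Q_\rho A_0x\,d\rho$.
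\end{proof}

\begin{remark}\label{rem:H2}
If $B$ commutes with the resolvent of $A_0$, then $BA_0^{-1}$ commutes with $Q_\tau$, and the estimate in (H2) follows from (4). Suppose instead that $\|A_0^{\pm\varepsilon_0}Bx\|\le C\|A_0^{1\pm\varepsilon_0}x\|$ on $D(A_0^2)$, where $0<\varepsilon_0\le\frac12$. Then for $|\theta|<\varepsilon_0$ and $x\in X_1$, part (1) gives
\[\|Q_\tau Bx\|\le C\tau^{\varepsilon_0}\|A_0^{1+\varepsilon_0}P_\tau x\|+C\tau^{-\varepsilon_0}\|A_0^{1-\varepsilon_0}(1-P_\tau)x\|\le C\tau^\theta[x]_{1+\theta}.\]
\end{remark}

Since $P_\tau B-BP_\tau=P_\tau B(1-P_\tau)-(1-P_\tau)BP_\tau$, Lemma \ref{lem:besov} and (H2) yield the commutator estimate
\begin{equation}\label{eq:comm}
\|(P_\tau B-BP_\tau)x\|\le C\tau^{-\varepsilon}[(1-P_\tau)x]_{1-\varepsilon}+C\tau^\varepsilon[P_\tau x]_{1+\varepsilon}\le C[x]_1
\end{equation}
for $B\in\A$, $x\in X_1$ and $\tau>0$.

Compactness will be used in the following form. For each $\eta>0$ there are $N\in\N$ and a bounded linear map $\Phi:\calL(X_1,X_0)\to\C^N$ such that
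\begin{equation}\label{eq:Phi}
B,B'\in\A,\quad\|B-B'\|>\eta\quad\Longrightarrow\quad|\Phi B-\Phi B'|>\eta/2.
\end{equation}
Indeed, as coordinates of $\Phi$ one can take norming functionals for the points of a finite $\eta/4$-net of $\A-\A$.

\subsection{A mean oscillation estimate}
For $u\in\MR^q(0,1)$ and an interval $I\subseteq[0,1)$ put $c(I)=P_{|I|}u_I$.

\begin{proposition}\label{prop:osc}
Suppose that every $B\in\A$ has maximal regularity, and let $q\in(1,\infty)$. Let $A:(0,1)\to\A$ be measurable, $u\in\MR^q(0,1)$ and $F=\|u'+Au\|+[u]_1$. Then for every dyadic interval $I_0\subseteq[0,1)$,
\[\frac1{|I_0|}\int_{I_0}\|u-c(I_0)\|_{X_1}\,dt\le C\,(F^q)_{I_0}^{1/q},\]
where $C$ does not depend on $A$, $u$ and $I_0$.
\end{proposition}
\begin{proof}
The averages of $A$ over the dyadic intervals of length $2^{-k}$ define step functions with values in $\A$ which converge to $A$ almost everywhere. By dominated convergence we may therefore assume that $A$ is such a step function.

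Fix $q_0\in(1,q)$. By a Neumann series argument and compactness, the maximal $L^{q_0}$-regularity constants of the operators in $\A$ are bounded. Hence there is an $\eta>0$ such that
\begin{equation}\label{eq:pert}
\|z\|_{L^{q_0}(I;X_1)}\le C\|z'+\widetilde Az\|_{L^{q_0}(I;X_0)}
\end{equation}
whenever $I\subseteq[0,1)$, $z\in\MR^{q_0}(I)$ vanishes at the left endpoint of $I$, and $\widetilde A$ is measurable with $\|\widetilde A-B\|\le\eta$ on $I$ for some $B\in\A$.

\medskip
{\em Step 1: High frequency parts.} For a dyadic interval $J$ and $t\in J$ let $d_J(t)$ be the distance from $t$ to the endpoints of $J$, and put
\[h_J(t)=\one_J(t)(1-P_{d_J(t)})u(t).\]
Writing $d=d_J$, we have almost everywhere in $J$
\[h_J'+Ah_J=(1-P_d)(u'+Au)+d'd^{-1}Q_du+(P_dA-AP_d)u.\]
Since $|d'|\le1$, it follows from \eqref{eq:comm} that
\begin{equation}\label{eq:h1}
\|h_J'+Ah_J\|\le CF\quad\text{on }J.
\end{equation}
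Moreover, $h_J$ tends to zero in $X_0$ at both endpoints of $J$. Thus $h_J\in\MR^q(0,1)$.

By \eqref{eq:PQ} and Lemma \ref{lem:besov}(1),
\begin{equation}\label{eq:log}
\|(P_\rho-P_\tau)x\|_{X_1}\le C|\log(\tau/\rho)|\,[x]_1.
\end{equation}
By (H2) we have $[u']_0\le CF$. Hence for $t\in J$,
\[\|P_{|J|}(u(t)-u_J)\|_{X_1}\le\int_J\|P_{|J|}u'\|_{X_1}\,ds\le CF_J.\]
Together these estimates give
\begin{equation}\label{eq:h2}
\|u-h_J-c(J)\|_{X_1}\le CG^J\ \text{ on }J,\qquad G^J:=\one_J\big(\log(|J|/d_J)F+F_J\big).
\end{equation}
By H\"older's inequality, for disjoint dyadic intervals $J\subseteq I$,
\begin{equation}\label{eq:G}
\sum_J\int_J(G^J)^{q_0}\,dt\le C\sum_J|J|\,(F^q)_J^{q_0/q}\le C|I|\,(F^q)_I^{q_0/q}.
\end{equation}

\medskip
{\em Step 2: Stopping intervals.} For a dyadic interval $I$ let $\mathcal J(I)$ consist of the maximal dyadic $J\subseteq I$ which have a half $J'$ with $\|A_{J'}-A_I\|>\eta$. Let $\ch(I)$ consist of both halves of all $J\in\mathcal J(I)$. Let $\mathcal S$ be the smallest family which contains $I_0$, and contains $\ch(I)$ whenever it contains $I$. It is finite because $A$ is a dyadic step function. We claim that
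\begin{equation}\label{eq:pack}
\sum_{I\in\mathcal S,\,I\subseteq I_1}|I|\le C|I_1|,\qquad I_1\in\mathcal S.
\end{equation}
Let $a=\Phi A$ with $\Phi$ as in \eqref{eq:Phi}, and let $D_L$ be the orthogonal projection onto the Haar function of a dyadic interval $L$. For $I\in\mathcal S$,
\[\sum_{J'\in\ch(I)}|J'|\le\frac8{\eta^2}\sum_{J'\in\ch(I)}|J'|\,|a_{J'}-a_I|^2\le\frac8{\eta^2}\sum_L\|D_La\|_{L^2}^2,\]
where $L$ runs over the dyadic subintervals of $I$ which lie in no member of $\ch(I)$. These collections are disjoint for different $I\in\mathcal S$. As $a$ is bounded, Bessel's inequality on $I_1$ gives \eqref{eq:pack}.

\medskip
{\em Step 3: One generation.} We show that for every $I\in\mathcal S$,
\begin{equation}\label{eq:gen}
\int_I\Big\|h_I-\sum_{J'\in\ch(I)}h_{J'}\Big\|_{X_1}dt\le C|I|\,(F^q)_I^{1/q}.
\end{equation}
In this step $J$ runs over $\mathcal J(I)$. On a half $J'$ of $J$ we have $\|h_J-h_{J'}\|_{X_1}\le CG^{J'}$ by \eqref{eq:log}. In view of \eqref{eq:G} it therefore suffices to estimate $U=h_I-\sum_Jh_J$.

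Let $\widetilde A=A_J$ on each $J$, and $\widetilde A=A$ on the rest of $I$. By the maximality of the intervals $J$ we have $\|\widetilde A-A_I\|\le\eta$ on $I$. On $J$ write
\[U=y_J+e_J,\qquad y_J=c(J)-c(I).\]
Then $\|e_J\|_{X_1}\le C(G^J+G^I)$ by \eqref{eq:h2}, and $[y_J]_{1+\varepsilon}\le C|J|^{-\varepsilon}(F_J+F_I)$ by Lemma \ref{lem:besov}(2). The function $b_J=\one_J(A_J-A)y_J$ has mean zero, and by (H2)
\[[b_J(t)]_\varepsilon\le C|J|^{-\varepsilon}(F_J+F_I).\]
Hence the corrector $w_J(t)=P_{|J|}\int_0^tb_J(s)\,ds$ vanishes outside $J$, and by Lemma \ref{lem:besov}(1),
\[\|w_J\|_{X_1}+\|b_J-w_J'\|\le C(F_J+F_I)\quad\text{on }J.\]
The function $z=U-\sum_Jw_J$ vanishes at the left endpoint of $I$ and satisfies
\[z'+\widetilde Az=U'+AU+\sum_J\one_J\big((A_J-A)e_J+b_J-w_J'-A_Jw_J\big).\]
By \eqref{eq:h1} the norm of the right-hand side is at most $C(G^I+\sum_JG^J)$. The same function dominates $\sum_J\|w_J\|_{X_1}$. Now \eqref{eq:pert} and \eqref{eq:G} give
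\[\|U\|_{L^{q_0}(I;X_1)}\le C|I|^{1/q_0}(F^q)_I^{1/q},\]
and \eqref{eq:gen} follows.

\medskip
{\em Step 4: Summation.} The functions inside the norm in \eqref{eq:gen} add up to $h_{I_0}$ when $I$ runs over $\mathcal S$. Put $g=(M(\one_{I_0}F^q))^{1/q}$. For $\lambda>0$, the intervals $I\in\mathcal S$ with $(F^q)_I^{1/q}>\lambda$ lie in $I_0\cap\{g>\lambda\}$. Applying \eqref{eq:pack} to the maximal ones, we see that their total length is at most $C|I_0\cap\{g>\lambda\}|$. Integration over $\lambda$ gives
\[\int_{I_0}\|h_{I_0}\|_{X_1}\,dt\le C\int_{I_0}g\,dt\le C|I_0|\,(F^q)_{I_0}^{1/q},\]
where the last step is Kolmogorov's inequality. It remains to use \eqref{eq:h2} and \eqref{eq:G} with $J=I_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freeze}]
Choose $q\in(1,p)$ with $v\in A_{p/q}$, extend $F$ by zero, and put $g=\|u\|_{X_1}$. By Proposition \ref{prop:osc}, the dyadic sharp function $g^\sharp$ of $g$ relative to $[0,1)$ is at most $C(M(F^q))^{1/q}$. Since $\|c([0,1))\|_{X_1}\le C\int_0^1[u]_1\,dt$, the number $\int_0^1g\,dt$ has the same bound at every point of $(0,1)$. We conclude by the weighted Fefferman--Stein inequality (see \cite[Section 2]{DK18})
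\[\|g\|_{L^p((0,1),v)}\le C\Big\|g^\sharp+\int_0^1g\,dt\Big\|_{L^p((0,1),v)}\]
and the boundedness of $M$ on $L^{p/q}(\R,v)$.
\end{proof}

\section{Estimates for evolution families}\label{sec:evol}

Maximal regularity of the operators in $\A$ is not used in this section.

\subsection{Time-independent operators}
We start with an interpolation inequality. Let $R\in\calL(X_0)$ have norm at most $a$, and suppose that $[Ry]_\gamma\le b[y]_\gamma$ for all $y\in X_0$, where $0<|\gamma|<\frac12$. Then for $\omega\in(0,1)$,
\begin{equation}\label{eq:interp}
[Ry]_{\omega\gamma}\le C_{\omega,\gamma}\,a^{1-\omega}b^\omega[y]_{\omega\gamma}.
\end{equation}
To see this, split $y=P_\rho y+(1-P_\rho)y$. Estimate one part in $X_0$ and the other in $[\,\cdot\,]_\gamma$, according to the sign of $\gamma$. Lemma \ref{lem:besov} gives
\[\|Q_\tau Ry\|\le C(a\rho^{\omega\gamma}+b\tau^\gamma\rho^{\omega\gamma-\gamma})[y]_{\omega\gamma},\]
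and we take $\rho=\tau(b/a)^{1/\gamma}$.

\begin{lemma}\label{lem:frozen}
There is a $\delta\in(0,\frac18]$ with $2\delta\le\varepsilon$ such that the following hold uniformly for $B,B'\in\A$.
\begin{enumerate}
\item $[Bx]_\theta\eqsim[x]_{1+\theta}$ for $x\in X_1$ and $\theta\in\{\pm\delta,\pm2\delta\}$.
\item $[(B-B')x]_\delta\le C\|B-B'\|^{1/2}[x]_{1+\delta}$ for $x\in X_1$.
\item $[e^{-tB}x]_\gamma\le Ct^{\alpha-\gamma}[x]_\alpha$ for $t\in(0,1]$, if $0<\alpha\le\gamma<1$ or if $(\alpha,\gamma)$ is one of
\[(1+\delta,1+\delta),\quad(1+2\delta,1+2\delta),\quad(\tfrac12,1+\delta),\quad(-\delta,-\delta),\quad(-\delta,\tfrac12).\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Put $B_j=A_0+\frac jk(B-A_0)\in\A$ and $R_j=(B_j-B_{j+1})B_j^{-1}$. Choose $k$, independent of $B$, such that $\|R_j\|_{\calL(X_0)}\le\frac12$ for $0\le j<k$. Then $B_{j+1}^{-1}=B_j^{-1}\sum_{n\ge0}R_j^n$. We show by induction that there are $\delta_j\in(0,\varepsilon]$ with
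\[[B_j^{-1}y]_{1+\theta}\le C_\theta[y]_\theta,\qquad 0<|\theta|\le\delta_j,\]
where neither $\delta_j$ nor $C_\theta$ depends on $B$. For $j=0$ this is Lemma \ref{lem:besov}(4). If it holds for $j$, then by (H2) there is a $b\ge1$ with $[R_j^ny]_{\pm\delta_j}\le b^n[y]_{\pm\delta_j}$. By \eqref{eq:interp},
\[[R_j^ny]_{\pm\omega\delta_j}\le C_\omega(2^{\omega-1}b^\omega)^n[y]_{\pm\omega\delta_j}.\]
This is summable in $n$ for all sufficiently small $\omega$, which proves the claim for $j+1$. Take $\delta=\min\{\frac18,\frac12\delta_k\}$. The reverse inequality is (H2).

(2): Apply \eqref{eq:interp} to $(B-B')A_0^{-1}$ with $\gamma=2\delta$ and $\omega=\frac12$.

(3): Interpolating the usual bounds for analytic semigroups on $X_0$ and $X_1$, we obtain $[B^je^{-tB}x]_\gamma\le Ct^{\alpha-\gamma-j}[x]_\alpha$ for $\alpha,\gamma\in(0,1)$, if $j=1$, or if $j=0$ and $\alpha\le\gamma$. The five other pairs reduce to these by (1), which allows us to replace $[x]_{1+\theta}$ by $[Bx]_\theta$ and $[x]_{-\delta}$ by $[B^{-1}x]_{1-\delta}$.
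\end{proof}

In particular, $e^{-(t-s)B}$ is a parabolic evolution family for the constant function $B$. In the rest of this section $S$ is a parabolic evolution family for a measurable $A:(0,1)\to\A$. Constants depend on $A$ only through those in (E2).

\subsection{Averaging}
The backward identity extends to all $y$ with $[y]_\alpha<\infty$ for some $\alpha>1$. Indeed, $[y-P_\tau y]_{\alpha'}\to0$ as $\tau\downarrow0$ for $1<\alpha'<\alpha$, so we can pass to the limit by (H2) and (E2).

\begin{lemma}\label{lem:diff}
One has $[S(t,s)x-x]_\gamma\le C(t-s)^{\alpha-\gamma}[x]_\alpha$ in each of the following cases:
\begin{enumerate}
\item[(a)] $1<\alpha\le1+2\delta$ and $\alpha-1\le\gamma<1$;
\item[(b)] $0<\gamma\le\alpha<1$;
\item[(c)] $\alpha=\frac12$ and $-2\delta\le\gamma<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): Insert $[S(t,r)A(r)x]_\gamma\le C(t-r)^{\alpha-1-\gamma}[x]_\alpha$ in the backward identity.

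(b): Apply (a), with exponent $1+\min\{\gamma,\delta\}$, to $P_{t-s}x$. Apply (E2), with both exponents equal to $\gamma$, to $(1-P_{t-s})x$. Then use Lemma \ref{lem:besov}(2).

(c): For $x\in D(A_0^2)$ insert
\[[A(r)S(r,s)x]_\gamma\le K[S(r,s)x]_{1+\gamma}\le C(r-s)^{-1/2-\gamma}[x]_{1/2}\]
in the forward identity. For general $x$ apply this to $P_\tau x$ and let $\tau\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $B\in\A$, $\ell=t-s>0$ and $R=S(t,s)-e^{-\ell B}$. Then
\begin{equation}\label{eq:R}
[Rx]_\gamma\le\kappa\,\ell^{\alpha-\gamma}[x]_\alpha,\qquad(\alpha,\gamma)\in\{(1+\delta,\tfrac12),(\tfrac12,\tfrac12),(\tfrac12,-\delta)\},
\end{equation}
with a constant $\kappa$ independent of $B,s,t$. Moreover, for each $\kappa>0$ there are $n_0$ and $\eta>0$ with the following property. If $(s,t)$ is divided into $n\ge n_0$ equal intervals $J_1,\dots,J_n$ and $\|A_{J_j}-B\|\le\eta$ for all $j$, then \eqref{eq:R} holds with this $\kappa$.
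\end{lemma}
\begin{proof}
Apply (E2) and Lemma \ref{lem:diff} to both evolution families. This gives
\begin{equation}\label{eq:Rcrude}
[Rx]_\gamma\le C\ell^{\alpha-\gamma}[x]_\alpha
\end{equation}
for all $\alpha,\gamma\in(0,1)$ and in the cases (a) and (c). The first assertion follows.

For the second let $h=\ell/n$, $s_j=s+jh$ and $J_j=(s_{j-1},s_j)$. If $[z]_{1+2\delta}<\infty$, the backward identity reads
\[S(s_j,s_{j-1})z=z-hA_{J_j}z-\int_{J_j}(S(s_j,r)-1)A(r)z\,dr.\]
By Lemma \ref{lem:diff}(b), the integral has $[\,\cdot\,]_\delta$-norm at most $Ch^{1+\delta}[z]_{1+2\delta}$. The same expansion holds for $e^{-hB}z$. By Lemma \ref{lem:frozen}(2) we get
\[[(S(s_j,s_{j-1})-e^{-hB})z]_\delta\le Ch\big(h^\delta[z]_{1+2\delta}+\eta^{1/2}[z]_{1+\delta}\big).\]
Since $R=\sum_{j=1}^nS(t,s_j)(S(s_j,s_{j-1})-e^{-hB})e^{-(j-1)hB}$, it follows from (E2) and Lemma \ref{lem:frozen}(3) that
\[[Ry]_\delta\le C\ell\big(n^{-\delta}\ell^\delta[y]_{1+2\delta}+\eta^{1/2}[y]_{1+\delta}\big).\]
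Let $\alpha\in\{\frac12,1+\delta\}$ and $\lambda\in(0,1)$. We use the last estimate for $y=P_{\lambda\ell}x$, and \eqref{eq:Rcrude} with the pair $(\frac14,\delta)$ for $x-y$. By Lemma \ref{lem:besov}(2),
\[[Rx]_\delta\le\big(C\lambda^{1/4}+C_\lambda(n^{-\delta}+\eta^{1/2})\big)\ell^{\alpha-\delta}[x]_\alpha.\]
The factor in brackets can be made arbitrarily small by choosing first $\lambda$ and then $n_0$ and $\eta$. Finally, $\gamma\mapsto[Rx]_\gamma$ is logarithmically convex by its definition. Combining the last estimate with \eqref{eq:Rcrude} for the pairs $(\alpha,\frac34)$ and $(\frac12,-2\delta)$ therefore gives \eqref{eq:R}.
\end{proof}

\subsection{Counting the bad scales}
Fix $n\in\N$ and $\eta>0$, and set $A=A_0$ outside $(0,1)$. A pair $(t,\ell)$ is called \emph{regular} if the averages of $A$ over the $2n$ intervals
\begin{equation}\label{eq:grid}
t+\tfrac\ell n(j,j+1),\qquad-n\le j<n,
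\end{equation}
have mutual distances at most $\eta$. A dyadic interval $J\subseteq[0,1)$ is \emph{bad} if $(t,|J|)$ fails to be regular for some $t\in J$. For a dyadic interval $I$ put
\[\Lambda_I=\sum_{J\subseteq I,\ J\text{ bad}}\one_J.\]
For $\ell\in\{1,\frac12,\frac14,\dots\}$ let $\Lambda_\ell(t)=\Lambda_I(t)$, where $I$ is the dyadic interval of length $\ell$ containing $t$.

\begin{lemma}\label{lem:bad}
There is a $c_0>0$, depending only on $\A$, $n$ and $\eta$, such that $\int_Ie^{c_0\Lambda_I}\,dt\le2|I|$ for all dyadic $I\subseteq[0,1)$.
\end{lemma}
\begin{proof}
Let $a=\one_{5I}\Phi A$ with $\Phi$ as in \eqref{eq:Phi}. Let $\omega(t,\ell)$ be the largest distance between two averages of $a$ over the intervals \eqref{eq:grid}. Each difference of two such averages is the convolution of $a$ with $\ell^{-1}\psi(\cdot/\ell)$, where $\psi$ is one of finitely many step functions of mean zero. Since $|\widehat\psi(\xi)|\le C\min\{|\xi|,|\xi|^{-1}\}$, Plancherel's theorem gives
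\[\sum_{k\ge0}\int_\R\omega(t,2^{-k})^2\,dt\le C\|a\|_{L^2}^2\le C|I|.\]
The function $\omega(\cdot,\ell)$ has Lipschitz constant at most $C/\ell$. So if $J\subseteq I$ is bad, then \eqref{eq:Phi} implies $\int_{3J}\omega(t,|J|)^2\,dt\ge c|J|$. It follows that
\[\sum_{J\subseteq I,\ J\text{ bad}}|J|\le C_0|I|\]
for every dyadic $I$. Now $\Lambda_I^k\le k!\sum\one_{J_k}$, where the sum is over all chains $I\supseteq J_1\supseteq\dots\supseteq J_k$ of bad intervals $J_i$. Hence $\int_I\Lambda_I^k\,dt\le k!\,C_0^k|I|$, and we can take $c_0=1/(2C_0)$.
\end{proof}

\subsection{Estimates at the endpoints}

\begin{proposition}\label{prop:end}
The parameters $n$ and $\eta$ can be chosen such that the following holds. For every $\sigma>0$ there are $\nu\in(0,\frac12)$ and $C$ such that for all dyadic lengths $\ell$ and all $x\in X_{0+}$,
\begin{align}
[S(t,t-\ell)x]_{1+\nu}&\le Ce^{\sigma\Lambda_\ell(t)}\ell^{-1/2-\nu}[x]_{1/2},&&\ell\le t<1,\label{eq:fwd}\\
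[S(t+\ell,t)x]_{1/2}&\le Ce^{\sigma\Lambda_\ell(t)}\ell^{-1/2}\|x\|,&&0\le t\le1-\ell.\label{eq:bwd}
\end{align}
\end{proposition}
It is important that $n$ and $\eta$, and hence $c_0$, do not depend on $\sigma$.
\begin{proof}
For $\rho>0$ define
\begin{align*}
N_\rho(x)&=\inf\{\rho^\delta[y]_{1+\delta}+\rho^{-1/2}[z]_{1/2}:x=y+z\},\\
N_\rho^*(x)&=\rho^{-\delta}[x]_{-\delta}+\rho^{1/2}[x]_{1/2}.
\end{align*}

{\em Step 1: One scale.} Let $\vartheta=2^{-L}$ with $L\ge1$, and let $U$ be either $S(t-\vartheta\rho,t-\rho)$ or $S(t+\rho,t+\vartheta\rho)$. Write $U=V+R$ with $V=e^{-(1-\vartheta)\rho B}$ and $B\in\A$, and let $\kappa$ be such that \eqref{eq:R} holds. By Lemma \ref{lem:frozen}(3),
\begin{align*}
N_{\vartheta\rho}(Ux)&\le(\vartheta\rho)^\delta[Vx]_{1+\delta}+(\vartheta\rho)^{-1/2}[Rx]_{1/2}\le C_1(\vartheta^\delta+\kappa\vartheta^{-1/2})N_\rho(x),\\
N_\rho^*(Ux)&\le C\rho^{-\delta}[x]_{-\delta}+C\kappa\rho^{1/2}[x]_{1/2}\le C_1(\vartheta^\delta+\kappa\vartheta^{-1/2})N_{\vartheta\rho}^*(x),
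\end{align*}
where $C_1$ is independent of $\vartheta$ and $\kappa$. Fix $L$ with $C_1\vartheta^\delta\le\frac14$, and then $\kappa_0>0$ with $C_1\kappa_0\vartheta^{-1/2}\le\frac14$. Take $n_0$ and $\eta$ from Lemma \ref{lem:average} for $\kappa_0$, and let $n\ge2n_0$ be a multiple of $2^L$.

The time interval of $U$ is a union of at least $n_0$ of the intervals \eqref{eq:grid} associated with $(t,\rho)$. If $(t,\rho)$ is regular, we let $B$ be the average of $A$ over one of them. Both estimates above then hold with the factor $\frac12$. If $(t,\rho)$ is not regular, the first part of Lemma \ref{lem:average} shows that they hold with a fixed factor $C_2\ge1$.

\medskip
{\em Step 2: Iteration.} Normalize $[x]_{1/2}=\ell^{1/2}$ in the case of \eqref{eq:fwd}, and $\|x\|=1$ in the case of \eqref{eq:bwd}. For $\tau\le\ell$ put, respectively,
\[H(\tau)=\tau^{-1}\|Q_\tau S(t,t-\ell)x\|,\qquad H(\tau)=\ell^{1/2}[S(t+\ell,t)Q_\tau x]_{1/2}.\]
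Choose $k\ge0$ such that $\rho=\vartheta^k\ell$ satisfies $\vartheta\rho<\tau\le\rho$. By (E2) and Lemma \ref{lem:diff}(a),(c),
\[N_\rho(S(t,t-\rho)y)\le CN_\rho(y),\qquad N_\rho^*(S(t+\rho,t)y)\le CN_\rho^*(y).\]
Moreover, $\tau^{-1}\|Q_\tau y\|\le CN_\rho(y)$ by definition, and $N_\rho^*(Q_\tau y)\le C\|y\|$ by Lemma \ref{lem:besov}(3). We apply Step 1 at the scales $\vartheta^j\ell$, $0\le j<k$. At most $\Lambda_\ell(t)$ of the pairs $(t,\vartheta^j\ell)$ are not regular. In both cases we obtain
\begin{equation}\label{eq:H1}
H(\tau)\le C2^{-k}(2C_2)^{\Lambda_\ell(t)}\le C(\tau/\ell)^{1/L}(2C_2)^{\Lambda_\ell(t)}.
\end{equation}

\medskip
{\em Step 3: Reducing the exponential factor.} Let $\nu\in(0,\frac12)$. By (E2) with the pair $(\frac12,1-\nu)$ in the first case, and with $(\nu,\frac12)$ in the second,
\begin{equation}\label{eq:H2}
H(\tau)\le C_\nu(\tau/\ell)^{-\nu}.
\end{equation}
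Choose $\omega\in(0,1)$ with $(2C_2)^\omega\le e^\sigma$, and let $\nu=\omega/(2L)$. The geometric mean of \eqref{eq:H1} and \eqref{eq:H2} with weights $\omega$ and $1-\omega$ gives
\[H(\tau)\le Ce^{\sigma\Lambda_\ell(t)}(\tau/\ell)^\nu,\qquad\tau\le\ell.\]
This proves \eqref{eq:fwd}, since the range $\tau>\ell$ is covered by $[S(t,t-\ell)x]_{1/2}\le C[x]_{1/2}$. For \eqref{eq:bwd} write $x=P_\ell x+\int_0^\ell Q_\tau x\,\frac{d\tau}\tau$. The integral converges in $X_{\alpha,\infty}$ for small $\alpha>0$, and $[P_\ell x]_{1/2}\le C\ell^{-1/2}\|x\|$. It remains to integrate the bound for $H$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:set}}\label{sec:proofs}

\subsection{The equivalences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1). In Step 1 we show that (1) implies (3), and in Steps 2--4 that (3) implies (2).

\medskip
{\em Step 1: Construction of the evolution family.} Let $p\in(1,\infty)$ and $Z_p=X_{1-1/p,p}$. Recall that $\MR^p(0,1)\hookrightarrow C([0,1];Z_p)$, and that $x\mapsto e^{-\cdot A_0}x$ is bounded from $Z_p$ to $\MR^p(\R_+)$ (see \cite[Section III.4.10]{Am95}). Let $T$ be the solution operator of \eqref{eq:CP}. For $x\in Z_p$ put $x_s(t)=\one_{[s,1]}(t)e^{-(t-s)A_0}x$ and
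\begin{equation}\label{eq:defS}
\one_{[s,1]}S(\cdot,s)x=x_s+T\big((A_0-A)x_s\big).
\end{equation}
Then $S(\cdot,s)x$ is the unique solution in $\MR^p(s,1)$ of $u'+Au=0$, $u(s)=x$. By uniqueness, $S$ does not depend on $p$ and has the algebraic properties in (E1). Since $s\mapsto x_s$ is continuous in $L^p(0,1;X_1)$, formula \eqref{eq:defS} gives the continuity in (E1). It also shows that $s\mapsto\one_{[s,1]}S(\cdot,s)x$ is continuous in $L^p(0,1;X_1)$, and that
\[\|S(t,s)x\|_{Z_p}+\|S(\cdot,s)x\|_{L^p(s,1;X_1)}\le C_p\|x\|_{Z_p}.\]

By reiteration, (E2) holds for $\alpha=\beta$. Next choose $r\in(s,t)$ with $\|S(r,s)x\|_{X_1}\le C(t-s)^{-1/p}\|x\|_{Z_p}$. For $\beta\in(1-\frac1p,1)$, logarithmic convexity of the norms gives
\[[S(t,s)x]_\beta\le C[S(r,s)x]_\beta\le C(t-s)^{1-1/p-\beta}\|x\|_{Z_p}.\]
Interpolation between two values of $p$ yields (E2) for $\alpha<\beta$.

The forward identity holds by construction. Let $y\in D(A_0^2)$ and choose $p$ with $1-\frac1p<\delta$. By Lemma \ref{lem:frozen}(2), $g=A(\cdot)y$ is bounded and strongly measurable in $Z_p$. Hence $w(t)=\int_s^tS(t,r)g(r)\,dr$ belongs to $L^p(s,1;X_1)$, and Fubini's theorem shows that $w(t)=\int_s^t(g-Aw)\,dr$. The function $y-S(\cdot,s)y$ solves the same problem. The two therefore coincide, which is the backward identity.

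\medskip
{\em Step 2: Existence for smooth data.} Assume (3). Let $f$ be a step function with values in $D(A_0^2)$, and put
\[u(t)=\int_0^tS(t,s)f(s)\,ds.\]
Applying \eqref{eq:fwd} with $\ell\le t-s<2\ell$, together with (E2) and Lemma \ref{lem:besov}(3), we find
\[\|S(t,s)f(s)\|_{X_1}\le Ce^{\sigma\Lambda_1(t)}(t-s)^{-1/2-\nu}[f(s)]_{1/2}.\]
The integrand is jointly measurable in $X_1$, being the almost everywhere limit of $P_\tau S(t,s)f(s)$ as $\tau\downarrow0$. Since $\nu<\frac12$ and $\sigma$ is arbitrary, Lemma \ref{lem:bad} shows that $u\in L^q(0,1;X_1)$ for all $q<\infty$. The forward identity and Fubini's theorem give $u(t)=\int_0^t(f-Au)\,dr$. Thus $u$ solves \eqref{eq:CP}. By the reverse H\"older inequality it belongs to $\MR^p((0,1),v)$ for all $p$ and $v\in A_p$.

\medskip
{\em Step 3: The estimate.} Let $f$ and $u$ be as in Step 2, and extend $f$ by zero. Fix $p$ and $v\in A_p$, and take $q\in(1,p)$ with $v\in A_{p/q}$. By Lemma \ref{lem:bad} and the reverse H\"older inequality for $v$, we can fix $\sigma>0$ such that
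\begin{equation}\label{eq:sigma}
\int_Ie^{\sigma q'\Lambda_I}\,dt\le2|I|,\qquad\int_Ie^{\sigma p\Lambda_I}v\,dt\le Cv(I)
\end{equation}
for all dyadic $I\subseteq[0,1)$.

If $\ell$ is dyadic and $2\ell<t-s\le4\ell$, write
\[S(t,s)=S(t,t-\ell)S(t-\ell,s+\ell)S(s+\ell,s).\]
For $x\in X_{0+}$, Proposition \ref{prop:end} and (E2) give
\begin{equation}\label{eq:kernel}
\begin{aligned}
{}[S(t,s)x]_{1/2}&\le Ce^{\sigma\Lambda_\ell(s)}\ell^{-1/2}\|x\|,\\
[S(t,s)x]_{1+\nu}&\le Ce^{\sigma\Lambda_\ell(t)+\sigma\Lambda_\ell(s)}\ell^{-1-\nu}\|x\|.
\end{aligned}
\end{equation}
Consequently, for every $\tau>0$,
\[\tau^{-1}\|Q_\tau S(t,s)x\|\le C\min\{(\tau/\ell)^\nu,(\ell/\tau)^{1/2}\}\,e^{\sigma\Lambda_\ell(t)+\sigma\Lambda_\ell(s)}\ell^{-1}\|x\|.\]
The sum of the minima over all dyadic $\ell$ is bounded uniformly in $\tau$. By H\"older's inequality and \eqref{eq:sigma},
\[[u(t)]_1\le C\sup_{I\ni t}e^{\sigma\Lambda_I(t)}\Gamma(I),\qquad\Gamma(I):=(\|f\|^q)_{9I}^{1/q},\]
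where the supremum is over dyadic $I\subseteq[0,1)$.

For $k\in\mathbb Z$ let $\mathcal I_k$ consist of the maximal such intervals with $\Gamma(I)>2^k$. They are disjoint and lie in $\{M(\|f\|^q)>2^{kq}\}$. If $2^k<\Gamma(I)\le2^{k+1}$, then $I\subseteq I'$ for some $I'\in\mathcal I_k$, and $\Lambda_I\le\Lambda_{I'}$. Therefore, by \eqref{eq:sigma},
\begin{align*}
\int_0^1[u]_1^p\,v\,dt&\le C\sum_k2^{kp}\sum_{I\in\mathcal I_k}\int_Ie^{\sigma p\Lambda_I}v\,dt\\
&\le C\sum_k2^{kp}\,v\big(\{M(\|f\|^q)>2^{kq}\}\big)\le C\int_0^1\|f\|^pv\,dt.
\end{align*}
Theorem \ref{thm:freeze} and the equation now yield $\|u\|_{\MR^p((0,1),v)}\le C\|f\|_{L^p((0,1),v;X_0)}$. If $f$ vanishes on $(0,a)$, then so does $u$. By density we obtain existence, with this estimate, on every interval $I\subseteq(0,1)$ and for all $f\in L^p(I,v;X_0)$.

\medskip
{\em Step 4: Uniqueness.} Let $u\in\MR^p((a,b),v)\subseteq\MR^q(a,b)$ satisfy $u'+Au=0$ and $u(a)=0$. Then $u^\tau=P_\tau u$ belongs to $W^{1,q}(a,b;D(A_0^2))$, and $f^\tau=(u^\tau)'+Au^\tau$ tends to zero in $L^q(a,b;X_0)$ as $\tau\downarrow0$. Apply the backward identity to $y=(u^\tau)'(s)$ and integrate over $s\in(a,t)$. By Fubini's theorem,
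\[u^\tau(t)=\int_a^tS(t,s)f^\tau(s)\,ds.\]
The first estimate in \eqref{eq:kernel} and \eqref{eq:sigma} give
\[\|u^\tau\|_{L^1(a,b;X_0)}\le C\int_a^be^{\sigma\Lambda_1}\|f^\tau\|\,ds\le C\|f^\tau\|_{L^q(a,b;X_0)}.\]
Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:set}]
Again (2) implies (1).

(3)$\Rightarrow$(2): If $A$ is a step function, the products of the corresponding semigroups form a parabolic evolution family. By \eqref{eq:prod} its constants do not depend on $A$. Thus Theorem \ref{thm:main} gives \eqref{eq:MR} with one constant for all step functions. Approximating by dyadic averages and using dominated convergence, we obtain \eqref{eq:MR} for all measurable $A:(0,1)\to\A$. Existence follows by the method of continuity along $A_0+\lambda(A-A_0)$, $\lambda\in[0,1]$.

(1)$\Rightarrow$(3): Constant functions show that each $B\in\A$ has maximal regularity. Fix $\alpha\le\beta$. We claim that \eqref{eq:prod} holds whenever $\sum t_j\le\ell$, for some $\ell>0$. If not, then for each $k\ge1$ there is a product with $\sum t_j\le2^{-k}$ which violates \eqref{eq:prod} with constant $k$. Place the corresponding step function in $(2^{-k},2^{-k+1})$, and put $A=A_0$ at all remaining times. This defines a measurable $A$. The evolution family \eqref{eq:defS} of $A$ satisfies (E2) and contains all the chosen products, which is a contradiction.

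A longer product can be cut into a bounded number of short ones of equal duration. We apply the claim with $(\alpha,\beta)$ to the first of these and with $(\beta,\beta)$ to the others.
\end{proof}

\subsection{Consequences}
The two classical bounds for a parabolic evolution operator already suffice.

\begin{corollary}\label{cor:classical}
Assume (H1) and (H2), and suppose that every $B\in\A$ has maximal regularity. Let $A:(0,1)\to\A$ be measurable, and let $S(t,s)\in\calL(X_0)$ satisfy (E1), (E3) and
\begin{equation}\label{eq:classical}
\|S(t,s)\|_{\calL(X_0)}+(t-s)\|S(t,s)\|_{\calL(X_0,X_1)}\le C.
\end{equation}
Then (E2) holds, with constants depending on $A$ only through $C$. Hence $A$ has maximal $L^p_v$-regularity for all $p\in(1,\infty)$ and $v\in A_p$.
\end{corollary}
\begin{proof}
By \eqref{eq:classical}, $[S(t,r)z]_\beta\le C(t-r)^{-\beta}\|z\|$. Let $\ell=t-s$ and $y=P_\ell x$. The backward identity and Lemma \ref{lem:besov} give
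\[[S(t,s)x]_\beta\le C\ell^{-\beta}\|x-y\|+[y]_\beta+C\ell^{1-\beta}\|y\|_{X_1}\le C\ell^{\alpha-\beta}[x]_\alpha.\qedhere\]
\end{proof}

For commuting operators the condition on the evolution family disappears.

\begin{corollary}\label{cor:comm}
Let $X_0$ be any Banach space, and let $\A$ satisfy (H1) and consist of operators with commuting resolvents. Then every measurable $A:(0,1)\to\A$ has maximal $L^p_v$-regularity for all $p\in(1,\infty)$ and $v\in A_p$ if and only if every $B\in\A$ has maximal regularity.
\end{corollary}
\begin{proof}
Condition (H2) holds by Remark \ref{rem:H2}. The product in \eqref{eq:prod} equals $e^{-tB}$ with $t=\sum t_j$ and $B=t^{-1}\sum t_jB_j\in\A$. So \eqref{eq:prod} follows from Lemma \ref{lem:frozen}(3).
\end{proof}

Finally, the result of \cite{GV2} for $x$-independent systems extends, on bounded time intervals and without spatial weights, from $\C^N$ to any UMD space. This includes spaces without a lattice structure, such as the reflexive Schatten classes.

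\begin{corollary}\label{cor:UMD}
Let $E$ be a UMD space, $q\in(1,\infty)$, $X_0=L^q(\R^d;E)$ and $X_1=W^{2m,q}(\R^d;E)$. Let $A(t)=\sum_{|\alpha|=2m}a_\alpha(t)D^\alpha$, where $D=-i\nabla$ and the functions $a_\alpha:(0,1)\to\calL(E)$ are measurable with relatively compact range. Suppose that for some $\kappa\in(0,1]$ the symbol $A_\#(t,\xi)=\sum_{|\alpha|=2m} a_\alpha(t)\xi^\alpha$ satisfies
\begin{equation}\label{eq:LH}
\|e^{-sA_\#(t,\xi)}\|_{\calL(E)}\le e^{-\kappa s},\qquad s\ge0,\ |\xi|=1,\ t\in(0,1).
\end{equation}
Then $A$ has maximal $L^p_v$-regularity for all $p\in(1,\infty)$ and $v\in A_p$.
\end{corollary}
For a Hilbert space $E$, \eqref{eq:LH} is the Legendre--Hadamard condition.
\begin{proof}
Let $\A'$ be the closed convex hull of $(-\Delta)^m$ and the range of $A$. It is compact, and its elements satisfy \eqref{eq:LH} by the Lie--Trotter formula. They are therefore homogeneous parameter-elliptic operators of angle less than $\pi/2$ with constant coefficients. By \cite[Theorem 5.5]{DHP}, such operators with domain $X_1$ are $\Rr$-sectorial of angle less than $\pi/2$, so they have maximal regularity. For large $\lambda$ the set $\A=\lambda+\A'$ satisfies (H1). It satisfies (H2) with $A_0=\lambda+(-\Delta)^m$ by Remark \ref{rem:H2}.

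By Corollary \ref{cor:classical} and Theorem \ref{thm:set}, it suffices to prove
\[\|D^\alpha S(t,s)\|_{\calL(X_0)}\le C(t-s)^{-|\alpha|/(2m)},\qquad|\alpha|\le2m,\]
uniformly for step functions with values in $\A'$. By scaling we may take $s=0$ and $t=1$. The symbol $V(t,\xi)$ of $S(t,0)$ solves $\partial_tV=-A_\#V$. By \eqref{eq:LH}, the propagator of this equation from time $r$ to time $t$ has norm at most $e^{-\kappa(t-r)|\xi|^{2m}}$. As in \cite{GV2} we differentiate the equation in $\xi$. Duhamel's formula and induction give
\[\|\partial_\xi^\gamma V(t,\xi)\|_{\calL(E)}\le C_\gamma(1+|\xi|)^{2m|\gamma|}e^{-\kappa t|\xi|^{2m}},\qquad t\in[0,1].\]
Hence $D^\alpha S(1,0)$ is the convolution with a kernel which is uniformly bounded in $L^1(\R^d;\calL(E))$, and Young's inequality applies.
\end{proof}

\subsection{On the assumptions}
The two parts of Theorem \ref{thm:set}(3) are independent. For a single operator \eqref{eq:prod} always holds, while maximal regularity may fail \cite{KL}. In the other direction one can use the classical instability of switched systems. Let
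\[a_1=\begin{pmatrix}1/2&-1\\4&1/2\end{pmatrix},\qquad a_2=\begin{pmatrix}1/2&-4\\1&1/2\end{pmatrix}.\]
The eigenvalues of every convex combination $a$ of these matrices have real part $\frac12$. So the operators $a(1-\Delta)$ on $L^2(\R;\C^2)$ have maximal regularity, and they form a set satisfying (H1) and (H2). However, $e^{-\pi a_2/4}e^{-\pi a_1/4}$ has the eigenvalue $-4e^{-\pi/4}<-1$. Fast periodic switching therefore violates \eqref{eq:prod}.

\begin{remark}[Convexity]
Convexity is no restriction in Theorem \ref{thm:set}(2). Let $\mathscr K\ni A_0$ be a compact set satisfying (H2), and suppose that all measurable $\mathscr K$-valued functions have maximal $L^p_v$-regularity with a common constant. Then the same holds for the closed convex hull of $\mathscr K$.

Indeed, let $A$ be a step function with values in the convex hull. Choose $\mathscr K$-valued step functions $A^n$ such that $\int_0^t(A^n-A)\,ds\to0$ uniformly. Let $u\in C^1([a,b];D(A_0^2))$ with $u(a)=0$, and put $g_n=(A^n-A)u$ and $w_n(t)=P_\tau\int_a^tg_n\,ds$. Then $w_n\to0$ uniformly in $X_1$, and
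\[(\partial_t+A^n)(u-w_n)=u'+Au+(1-P_\tau)g_n-A^nw_n,\]
where $\|(1-P_\tau)g_n\|\le C_u\tau^\varepsilon$. Letting $n\to\infty$ and then $\tau\downarrow0$ gives \eqref{eq:MR} for $A$ and $u$. The assertion follows by approximation and the method of continuity.
\end{remark}

The last example shows that Theorem \ref{thm:set} fails without (H2), even for a line segment of operators on a Hilbert space.

\begin{example}\label{ex:H2}
Let $\lambda_k=10^{1+5k^2}$ for $k\ge0$, let $X_0=\ell^2$, and let $X_1$ be the domain of $D=\operatorname{diag}(\lambda_k)$. For $\sigma\in[0,1]$ put $\sigma_k=\sigma$ for odd $k$ and $\sigma_k=1-\sigma$ for even $k$. Define
\[(B_\sigma x)_0=\lambda_0x_0,\qquad(B_\sigma x)_k=\lambda_kx_k-\tfrac32\sigma_k\lambda_{k-1}x_{k-1},\quad k\ge1.\]
For $\operatorname{Re}\lambda\ge0$ we have $\lambda+B_\sigma=(1-W)(\lambda+D)$, where $W$ is a weighted shift on $\ell^2$ of norm at most $\frac32$. Its square has norm at most $\frac94\sigma(1-\sigma)\le\frac9{16}$. So $\A=\{B_\sigma:\sigma\in[0,1]\}$ satisfies (H1). Each $B_\sigma$ has maximal regularity because $X_0$ is a Hilbert space.

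To check \eqref{eq:prod}, note that $\|x\|_{X_{\alpha,\infty}}\eqsim\sup_k\lambda_k^\alpha|x_k|$. Let $u'+B_{\sigma(t)}u=0$ and $u(0)=x$, where $\sigma(\cdot)$ is a step function. By Duhamel's formula the numbers $U_k=\sup_{0<t\le1}t^{\beta-\alpha}\lambda_k^\beta|u_k(t)|$ satisfy
\[U_0\le C\|x\|_{X_{\alpha,\infty}},\qquad U_k\le C\|x\|_{X_{\alpha,\infty}}+C(\lambda_{k-1}/\lambda_k)^{1-\beta}U_{k-1}.\]
As $\lambda_{k-1}/\lambda_k\to0$, this implies \eqref{eq:prod}. Thus (3) of Theorem \ref{thm:set} holds.

We now show that (1) fails. Let $\ell_k=10/\lambda_k$ and $\Omega_0=[0,1)$. Suppose that $\Omega_k$ is a union of disjoint intervals of length $\ell_k$. Cut the right half of each of them into blocks of length $100\ell_{k+1}$, and let $\Omega_{k+1}$ consist of the first hundredth of each block. Then $|\Omega_k|=200^{-k}$. Define $\sigma(t)\in\{0,1\}$ by requiring $\sigma_k(t)=1$ on $\Omega_k\setminus\Omega_{k+1}$.

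Let $u$ solve \eqref{eq:CP} with $A(t)=B_{\sigma(t)}$ and $f=(1,0,0,\dots)$. The functions $y_k=\lambda_ku_k$ are nonnegative and satisfy
\[y_0(t)=1-e^{-10t},\qquad y_k(t)=\tfrac32\int_0^t\lambda_ke^{-\lambda_k(t-s)}\sigma_k(s)y_{k-1}(s)\,ds.\]
Let $t$ lie in the right half of one of the intervals $[a,b)$ of $\Omega_k$. Since the kernel increases in $s$ and $\lambda_k\ell_{k+1}\le10^{-4}$,
\[\int_{(a,t)\setminus\Omega_{k+1}}\lambda_ke^{-\lambda_k(t-s)}\,ds\ge1-e^{-5}-10^{-2}-10^{-4}>\tfrac89.\]
By induction, $y_k\ge\frac12(\frac43)^k$ on $\Omega_{k+1}$. Hence
\[\|Du\|_{L^p(0,1;X_0)}\ge\tfrac12(\tfrac43)^k\,200^{-(k+1)/p}\qquad\text{for all }k.\]
Since $(\frac43)^{19}>200$, maximal $L^p$-regularity fails for every $p\ge19$.
\end{example}

\end{document}
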